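\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dq}{d_{\partial Q}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\title{A short proof of well-posedness for porous media equations\\
with rough conservative noise and Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
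\maketitle

\begin{abstract}
We give a short proof of Clini's $L^1$-contraction principle for pathwise kinetic solutions of porous media and fast diffusion equations with nonlinear, conservative, rough noise on a bounded domain.
The proof treats all exponents $m\in(0,\infty)$ together and needs no estimate on the solutions beyond what their definition provides.
Only one of the two initial data has to be nonnegative, and one of the two boundary assumptions on the noise is dropped.
The result for signed data, with $m\in\{1\}\cup(2,\infty)$, comes from the same computation.
We also give short proofs of existence and of continuity in the noise.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the Dirichlet problem
\begin{equation}\label{eq:pme}
\left\{\begin{aligned}
&\partial_tu=\Delta(|u|^{m-1}u)+\nabla\cdot(A(x,u)\circ dz_t)&&\text{in }Q\times(0,\infty),\\
&u=0&&\text{on }\partial Q\times(0,\infty),\\
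&u=u_0&&\text{on }Q\times\{0\},
\end{aligned}\right.
\end{equation}
where $Q\subset\R^d$ is a smooth bounded domain, $m\in(0,\infty)$, $u_0\in L^2(Q)$, and $z$ is a geometric rough path.

The main result of Clini \cite{Cli} is that pathwise kinetic solutions of \eqref{eq:pme} with nonnegative data contract in $L^1(Q)$, and hence are unique.
We give a new proof of this result, in a slightly stronger form (cf.\ Theorem \ref{thm:contraction}).
To have the whole well-posedness theory in one place, we also reprove existence (cf.\ Theorem \ref{thm:existence}) and continuity in the noise (cf.\ Theorem \ref{thm:continuity}).
No lemma of \cite{Cli}, or of the papers on which it builds, is used.
Apart from textbook analysis, we quote only the basic properties of flows of rough differential equations and, for existence, the classical solvability of uniformly parabolic equations.

The notion of solution combines the kinetic formulation of Chen and Perthame \cite{CP} with the transported test functions of Lions, Perthame and Souganidis \cite{LPS} and Gess and Souganidis \cite{GS15,GS17}.
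Fehrman and Gess \cite{FG19} introduced it for \eqref{eq:pme} on the torus, and \cite{Cli} extends their argument to bounded domains.
These two papers are the closest to ours.
For Brownian noise, stochastic calculus gives well-posedness under weaker hypotheses on $A$: see \cite{DG,FG24} on the torus and \cite{DLW,Pop} for Dirichlet problems.
Those results do not apply to a fixed rough path.
The recent pathwise theory of \cite{LPW} concerns a hypoelliptic equation with linear diffusion and a flux independent of $x$.

The uniqueness proofs in \cite{FG19,Cli} expand the square of the difference of two kinetic functions, regularize each product, and estimate the resulting error terms one at a time.
They distinguish several ranges of $m$, and they rely on singular moments of the defect measures and on a separate proof that solutions stay nonnegative.
In \cite{Cli} one also needs Sobolev regularity of $|u|^{m-1}u$ and cancellations between boundary errors.
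The proof below dispenses with all of this.

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains the hypotheses and the statements, and Section \ref{sec:def} recalls the notion of solution.
The contraction principle is proved in Section \ref{sec:unique}.
Existence and continuity in the noise are proved in Section \ref{sec:exist}.
Appendix \ref{sec:rough} derives the properties of the characteristics from standard rough path theory.

\subsection{Overview of the methods}
We show that $\max(u^1,u^2,0)$ is a subsolution whenever $u^1$ and $u^2$ are solutions, and then subtract the equation for $u^2$.
Three observations keep the argument short.

First, after the variables are doubled, all the diffusion terms add up to one operator $\Ll$, a sum of squares of vector fields tangent to the diagonal.
Applied to a transported mollifier, $\Ll$ gives a kernel no larger than a mollifier, and the integral of this kernel is known \emph{exactly}, because the characteristics preserve volume.
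Lebesgue's differentiation theorem then identifies the limit, so the diffusion leaves no error term.

Second, the diffusion coefficient is singular only at the velocity $\xi=0$, and we cut this level off.
The cutoff creates a flux through $\xi=0$.
For the maximum of two solutions this flux has a favourable sign, so we never estimate it.
This is why no singular moments appear.
Preservation of positivity is the special case $u^1=0$.

Third, we approach $\partial Q$ only after the variables have been undoubled.
At that point the integrand is nonnegative, and an upper bound on the Laplacian of a cutoff, together with Hardy's inequality, is enough.

Several ingredients are known.
The use of the parabolic defect measures to absorb the mixed term is due to \cite{CP}, and operators like $\Ll$ are classical in the doubling of variables (see e.g.\ \cite{CK}).
The passage to the diagonal is modelled on the commutator lemma of DiPerna and Lions \cite{DL}.
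Transported mollifiers and time splitting, which handle our one remaining error term, come from \cite{LPS,GS15,FG19}.
Test functions vanishing near $\xi=0$ are used in \cite{FG24}, where the flux through zero is shown to vanish.
That a maximum of solutions is a subsolution is a form of Kato's inequality \cite{Kato}, and one-sided inequalities for degenerate Dirichlet problems go back to Carrillo \cite{Car}.
One-sided limits in time are used as in \cite{DHV}.
The boundary cutoff with two scales is adapted from \cite{Cli}.
Our contribution is the combination described in the three observations above.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Hypotheses and notations}

Let $\alpha\in(0,1)$.
For every $T>0$, we assume that $z$ belongs to $C^{0,\alpha}([0,T];G^{\lfloor1/\alpha\rfloor}(\R^n))$, the closure of the smooth paths in the $\alpha$-H\"older rough path metric $d_\alpha$.
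The coefficient $A:\R^d\times\R\to\R^{d\times n}$ satisfies, for some $\gamma>1/\alpha$,
\begin{equation}\label{eq:hyp}
D_xA,\ \partial_\xi A\in C_b^{\gamma+2}(\R^d\times\R),\qquad
\nabla_x\cdot A(\cdot,0)=0\ \text{ on }\R^d,\qquad
\partial_\xi A=0\ \text{ on }\partial Q\times\R .
\end{equation}
These hypotheses are in force throughout.
They are those of \cite{Cli}, without the further condition $D_x\partial_\xi A=0$ on $\partial Q\times\R$ imposed there.

We write $U=Q\times\R$ and $w=(x,\xi)$, and we let $\dq(x)$ be the distance from $x$ to $\partial Q$.
We set $a^\pm=\max(\pm a,0)$ and
\[
\sigma(\xi)=\sqrt m\,|\xi|^{\frac{m-1}2},\qquad
S(\xi)=\int_0^\xi\sigma=\frac{2\sqrt m}{m+1}\,|\xi|^{\frac{m-1}2}\xi .
\]
Note that $\sigma^2$ is locally integrable and that $S$ is an increasing homeomorphism of $\R$.
An expression such as $\nabla_x\rho(x,u)$ means $\nabla_x\rho$ evaluated at $\xi=u(x)$.

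\subsection{Main results}

Solutions are understood in the sense of Definition \ref{def:sol}, which is \cite[Definition 3.4]{Cli}.

\begin{theorem}\label{thm:contraction}
Let $m\in(0,\infty)$, and let $u^1,u^2$ be pathwise kinetic solutions of \eqref{eq:pme} with data $u_0^1,u_0^2\in L^2(Q)$.
Suppose that at least one of the data is nonnegative, or that $m\in\{1\}\cup(2,\infty)$.
Then, for almost every $t>0$,
\begin{equation}\label{eq:comparison}
\|(u^1(t)-u^2(t))^+\|_{L^1(Q)}\le\|(u_0^1-u_0^2)^+\|_{L^1(Q)} .
\end{equation}
Consequently
\[
\|u^1-u^2\|_{L^\infty([0,\infty);L^1(Q))}\le\|u_0^1-u_0^2\|_{L^1(Q)} .
\]
Moreover, every solution with nonnegative initial datum is nonnegative.
\end{theorem}

\begin{theorem}\label{thm:existence}
For every $m\in(0,\infty)$ and $u_0\in L^2(Q)$, equation \eqref{eq:pme} has a pathwise kinetic solution.
\end{theorem}

\begin{theorem}\label{thm:continuity}
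Let $u_0\in L^2(Q)$, and suppose that $u_0\ge0$ or $m\in\{1\}\cup(2,\infty)$.
Let $u_j$ and $u$ be the solutions with datum $u_0$ driven by geometric rough paths $z_j$ and $z$.
If $d_\alpha(z_j,z)\to0$ on $[0,T]$, then $u_j\to u$ in $L^1(Q\times(0,T))$.
\end{theorem}

These statements contain Theorems 2.2, 2.3 and 2.5 of \cite{Cli}, together with their signed versions in Theorem 2.7 there.
The time-shift identity of \cite[Theorem 2.4]{Cli} follows from uniqueness, since Definition \ref{def:sol} depends only on the increments of $z$.
As in \cite{Cli}, nothing is claimed about two signed data when $m\in(0,1)\cup(1,2]$.

\begin{remark}
There is a reason besides brevity to avoid singular moments.
For $m\in(0,1)\cup(1,2]$, the proof in \cite{Cli} uses the bound $\int|\xi|^{-1}\,dq<\infty$ for the parabolic defect measure $q$ of a nonnegative solution.
This is stated for all $m$ in Proposition 4.9 of the arXiv version of May 2022.
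Under Dirichlet conditions the bound can fail.
For positive $u$ the integral equals $\frac1m\iint u^{-m}|\nabla u^m|^2\,dx\,dt$, which diverges when $u^m$ vanishes linearly at $\partial Q$.
The simplest example is $u=e^{-t}\sin x$ on $Q=(0,\pi)$, with $m=1$ and $A=0$.
By Theorem \ref{thm:contraction}, the contraction principle itself is unaffected.
\end{remark}

\section{Definition of pathwise kinetic solutions}\label{sec:def}

The characteristics of \eqref{eq:pme} solve the rough differential equation
\begin{equation}\label{eq:char}
dX=-\partial_\xi A(X,\Xi)\circ dz,\qquad d\,\Xi=(\nabla_x\cdot A)(X,\Xi)\circ dz
\end{equation}
in $\R^d\times\R$.
For $s\le t$, let $\Phi_{s,t}=(Y_{s,t},\Pi_{s,t})$ be the inverse of the flow of \eqref{eq:char} from time $s$ to time $t$.
The transport of a function $\rho$ is $\rho_{s,t}=\rho\circ\Phi_{s,t}$.
The next lemma, proved in Appendix \ref{sec:rough}, lists everything we need about the flow.

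\begin{lemma}\label{lem:flow}
Let $T>0$ and $0\le s\le t\le T$.
There are constants $C_0,\tau>0$, depending on $z$ only through a bound on its $\alpha$-H\"older norm on $[0,T]$, such that the following hold.
\begin{itemize}
\item[(i)] $\Phi_{s,t}$ is a $C^3$ diffeomorphism of $\R^{d+1}$ whose derivatives of order $1$, $2$ and $3$ are bounded by $C_0$.
It preserves Lebesgue measure, the set $U$, and the sign of $\xi$.
\item[(ii)] The map $\Phi_{s,t}-\id\in C_b^2$ depends continuously on $t$.
If $d_\alpha(z^k,z)\to0$, the corresponding maps satisfy $\|\Phi^k_{s,t}-\Phi_{s,t}\|_{C_b^2}\to0$, uniformly in $s$ and $t$.
\item[(iii)] If $t-s\le\tau$, then $\|\Phi_{s,t}-\id\|_{C_b^2}\le\omega:=C_0(t-s)^{\alpha/3}\le\frac12$.
In particular $\partial_\xi\Pi_{s,t}\ge\frac12$.
Moreover,
\begin{gather}
|Y_{s,t}-x|\le\tfrac12\dq(x),\qquad|\partial_\xi Y_{s,t}|\le\tfrac12\dq(x),\label{eq:Y}\\
|\Pi_{s,t}-\xi|\le\tfrac12|\xi|,\qquad|\nabla_x\Pi_{s,t}|\le\omega|\xi|,\qquad|D_x^2\Pi_{s,t}|\le C_0|\xi|.\label{eq:Pi}
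\end{gather}
\end{itemize}
\end{lemma}

The kinetic function of $u$ is $\chi_r(x,\xi)=\one_{\{0<\xi<u(x,r)\}}-\one_{\{u(x,r)<\xi<0\}}$.

\begin{definition}\label{def:sol}
A function $u\in L^\infty_{\rm loc}([0,\infty);L^2(Q))$ with $u(0)=u_0$ is a \emph{pathwise kinetic solution} of \eqref{eq:pme} if the following hold.
\begin{itemize}
\item[(i)] $S(u)\in L^2([0,T];H_0^1(Q))$ for every $T>0$.
The \emph{parabolic defect measure} of $u$ is $q=\delta_0(\xi-u)\,|\nabla S(u)|^2$.
\item[(ii)] There are a measure $p\ge0$ on $U\times[0,\infty)$, finite on each $U\times[0,T]$, and a null set $\Nn\subset(0,\infty)$ such that, for all $s<t$ outside $\Nn$ and all $\rho\in C_c^\infty(U)$,
\begin{equation}\label{eq:kinetic}
\int_U\chi_r\,\rho_{s,r}\,dw\,\Big|_{r=s}^{r=t}
=\int_s^t\!\!\int_U\sigma^2\chi_r\,\Delta_x\rho_{s,r}\,dw\,dr
-\int_{U\times[s,t)}\partial_\xi\rho_{s,r}\,d(p+q).
\end{equation}
\end{itemize}
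\end{definition}

We always include in $\Nn$ the countably many positive times charged by $p$, and the times at which $u\notin L^2(Q)$.
The treatment of positive endpoints in the last integral is then immaterial.

We shall use the following form of the chain rule (cf.\ \cite{CP,FG19}).

\begin{lemma}\label{lem:ibp}
If $S(v)\in H^1(Q)$ and $\rho\in C_c^1(U)$, then
\[
\int_U\one_{\{\xi>v(x)\}}\,\sigma(\xi)\,\nabla_x\rho\,dw=\int_Q\rho(x,v)\,\nabla S(v)\,dx .
\]
\end{lemma}

\begin{proof}
The function $P(x,a)=\int_a^\infty\rho(x,S^{-1}(b))\,db$ is $C^1$, has bounded derivatives, and has compact support in $x$.
Hence
\[
0=\int_Q\nabla\big[P(x,S(v))\big]\,dx=\int_Q\nabla_xP(x,S(v))\,dx-\int_Q\rho(x,v)\nabla S(v)\,dx .
\]
Substitute $b=S(\xi)$ in the integral defining $\nabla_xP$.
\end{proof}

\section{Uniqueness of pathwise kinetic solutions}\label{sec:unique}

Let $e^i=\one_{\{\xi>u^i\}}$ be the indicator of the epigraph of $u^i$.
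Then $e^1e^2$ is the indicator of the epigraph of $\max(u^1,u^2)$, and
\[
\int_\R\big(e^2-e^1e^2\big)\,d\xi=(u^1-u^2)^+,\qquad
\int_\R\big(e^2-\one_{\{\xi>0\}}e^1e^2\big)\,d\xi=\big((u^1)^+-u^2\big)^+ .
\]
The function $e^2$ satisfies a linear equation.
It is therefore enough to bound the evolution of the single product $e^1e^2$ from below.
We do so in Steps 1 and 2, and we remove the cutoffs in Steps 3 and 4.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:contraction}}]
\hfill

\step{Step 0: Set up.}
Until Step 5, $u^1$ and $u^2$ are arbitrary solutions, of any sign.
Put $g^i=S(u^i)$, $\mu^i=p^i+q^i$ and $\mu=\mu^1+\mu^2$, and let $\Nn$ be the union of the two exceptional sets.
Fix $T>0$ and $s<t$ in $[0,T]\setminus\Nn$ with $t-s\le\tau$.
For $r\in[s,t]$ we abbreviate $\Phi_r=(Y_r,\Pi_r)=\Phi_{s,r}$ and $\rho_r=\rho\circ\Phi_r$.
We take $\omega=C_0(t-s)^{\alpha/3}$.
Integrals against $\mu^i$ and $\mu$ are over $U\times[s,t)$.

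We have $e^i=\one_{\{\xi>0\}}-\chi^i$ almost everywhere.
By Lemma \ref{lem:flow}(i), $\int_{\{\xi>0\}}\rho_r\,dw$ does not depend on $r$, and also $\int_Q\Delta_x\rho_r\,dx=0$.
So \eqref{eq:kinetic} reads
\begin{equation}\label{eq:e}
\int_Ue^i_r\rho_r\,\Big|_{r=s}^{r=t}=\int_s^t\!\!\int_U\sigma^2e_r^i\,\Delta_x\rho_r+\int\partial_\xi\rho_r\,d\mu^i,
\qquad\rho\in C_c^\infty(U).
\end{equation}
The same holds with $t$ replaced by any $r\in(s,t)\setminus\Nn$.
Thus, outside $\Nn$, the function $B^i(r)=\int_Ue_r^i\rho_r$ has the form $B^i(s)+\nu^i([s,r))$ for a finite signed measure $\nu^i$.
Since $\Phi_r$ is continuous in $r$ and the functions $\rho_r$ are dense in $L^1(U)$, it follows that $e^i_r$ has one-sided weak-$*$ limits $e^i_{r\pm}$ in $L^\infty(U)$ along times outside $\Nn$.
We set $e^i_{s-}=e^i_s$.
These limits take values in $[0,1]$, are nondecreasing in $\xi$, and equal $e_r^i$ for almost every $r$.

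\step{Step 1: Doubling the variables.}
Let $k\in C_c^\infty(U\times U)$ and $K_r(w,w')=k(\Phi_r(w),\Phi_r(w'))$.
In double integrals, $u^1$, $g^1$ and $e^1$ are functions of $w=(x,\xi)$, while $u^2$, $g^2$ and $e^2$ are functions of $w'=(x',\xi')$.
We have
\begin{equation}\label{eq:product}
\begin{aligned}
\iint e^1_re^2_rK_r\,\Big|_{r=s}^{r=t}
={}&\int_s^t\!\!\iint e^1_re^2_r\,\big(\sigma(\xi)^2\Delta_x+\sigma(\xi')^2\Delta_{x'}\big)K_r\\
&+\int\Big(\int_Ue^2_{r-}\,\partial_\xi K_r\,dw'\Big)d\mu^1
+\int\Big(\int_Ue^1_{r+}\,\partial_{\xi'}K_r\,dw\Big)d\mu^2 .
\end{aligned}
\end{equation}
Indeed, if $k$ is a tensor product, this is \eqref{eq:e} combined with the product rule
\[
B^1B^2\,\Big|_s^t=\int_{[s,t)}B^2(r-)\,d\nu^1(r)+\int_{[s,t)}B^1(r+)\,d\nu^2(r).
\]
The general case follows because sums of tensor products are dense in $C_c^\infty(U\times U)$.

Now let $k\ge0$, and define
\[
\Tt=\partial_\xi+\partial_{\xi'},\qquad
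D_j=\sigma(\xi)\partial_{x_j}+\sigma(\xi')\partial_{x'_j},\qquad
\Ll=\sum_{j=1}^dD_j^2 .
\]
In the $\mu^1$-integral of \eqref{eq:product}, write $\partial_\xi K_r=\Tt K_r-\partial_{\xi'}K_r$.
The term $-\int_Ue^2_{r-}\partial_{\xi'}K_r\,dw'$ is nonnegative, because $e^2_{r-}$ is nondecreasing in $\xi'$.
For almost every $r$ it equals $\int_QK_r(w,x',u^2)\,dx'$.
We discard its integral against $p^1$ and keep its integral against $q^1$.
We treat the $\mu^2$-integral in the same way.
With $\bar K_r=K_r(x,u^1,x',u^2)\ge0$, the two terms we have kept add up to the time integral of
\begin{align*}
\iint_{Q\times Q}\bar K_r\,\big(|\nabla g^1|^2+|\nabla g^2|^2\big)
&\ge2\iint_{Q\times Q}\bar K_r\,\nabla g^1\cdot\nabla g^2\\
&=2\iint e^1_re^2_r\,\sigma(\xi)\sigma(\xi')\,\nabla_x\cdot\nabla_{x'}K_r .
\end{align*}
The equality is Lemma \ref{lem:ibp}, applied in $w$ and in $w'$.
The last expression is the mixed term of $\Ll$, so
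\begin{equation}\label{eq:double}
\iint e^1_re^2_rK_r\,\Big|_{r=s}^{r=t}
\ge\int_s^t\!\!\iint e^1_re^2_r\,\Ll K_r
+\int\Big(\int_Ue^2_{r-}\Tt K_r\,dw'\Big)d\mu^1
+\int\Big(\int_Ue^1_{r+}\Tt K_r\,dw\Big)d\mu^2 .
\end{equation}

\step{Step 2: Passing to the diagonal.}
Let $I=(0,\infty)$.
If $m\in\{1\}\cup(2,\infty)$, we also allow $I=\R$.
We claim that, for every $\psi\in C_c^\infty(Q\times I)$ with $0\le\psi\le1$,
\begin{equation}\label{eq:max}
\int_Ue^1_re^2_r\,\psi_r\,\Big|_{r=s}^{r=t}
\ge\int_s^t\!\!\int_U\sigma^2e^1_re^2_r\,\Delta_x\psi_r-\int\big((\partial_\xi\psi_r)^-+c\,\omega\big)\,d\mu,
\end{equation}
where $c$ depends only on the dimension.

Let $\kappa\ge0$ be a mollifier supported in the unit ball of $\R^{d+1}$, and let $\kappa_\epsilon$ be its rescaling.
For small $\epsilon$, apply \eqref{eq:double} with $k(v,v')=\psi(v)\kappa_\epsilon(v-v')$, that is, with
\[
K_r(w,w')=\psi_r(w)\,\kappa_\epsilon(Z),\qquad Z=\Phi_r(w)-\Phi_r(w').
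\]
By Lemma \ref{lem:flow}(iii), on the support of $K_r$ we have $|w-w'|\le2|Z|\le2\epsilon$, and $w,w'$ lie in a compact set $E\subset Q\times I$ independent of $r$ and $\epsilon$.
Since $\Phi_r$ preserves Lebesgue measure, $Z$ may be used as the variable of integration in place of either $w$ or $w'$.
In particular,
\begin{equation}\label{eq:mass}
\int_UK_r(w,w')\,dw'=\psi_r(w),
\end{equation}
and the left side of \eqref{eq:double} converges to the left side of \eqref{eq:max} as $\epsilon\to0$.

\smallskip
\emph{The defect measures.}
We have
\[
\Tt K_r=\partial_\xi\psi_r(w)\,\kappa_\epsilon(Z)
+\psi_r(w)\,\nabla\kappa_\epsilon(Z)\cdot\big(\partial_\xi\Phi_r(w)-\partial_\xi\Phi_r(w')\big).
\]
The last bracket is at most $\omega|w-w'|\le2\omega|Z|$ in norm.
So the second term has $L^1$-norm at most $c\,\omega$ in either variable, where $c=2\int|v||\nabla\kappa(v)|\,dv$.
In the first term, $\partial_\xi\psi_r(w)=\partial_\xi\psi_r(w')+O(\epsilon)$.
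Since $0\le e^i_{r\pm}\le1$, the last two terms of \eqref{eq:double} add up to at least
\[
-\int\big((\partial_\xi\psi_r)^-+c\,\omega\big)\,d\mu-O(\epsilon).
\]

\smallskip
\emph{The diffusion.}
On $E$, the function $\sigma$ is bounded and $|\sigma(\xi)-\sigma(\xi')|\le L(\xi)|\xi-\xi'|$ for some $L\ge1$ in $L^2(E)$.
Indeed, $\sigma$ is Lipschitz on $E$ unless $I=\R$ and $2<m<3$.
In that case $L=1+\sqrt m\,|\xi|^{(m-3)/2}$ works, because $|1-a^{\beta}|\le|1-a|$ for $a\ge0$ and $0<\beta<1$.
Now
\[
D_jZ=\sigma(\xi)\partial_{x_j}\Phi_r(w)-\sigma(\xi')\partial_{x_j}\Phi_r(w'),\qquad
D_j^2Z=\sigma(\xi)^2\partial^2_{x_j}\Phi_r(w)-\sigma(\xi')^2\partial^2_{x_j}\Phi_r(w').
\]
By the $C^3$ bound on $\Phi_r$, both are at most $CL(\xi)\epsilon$ on the support of $K_r$.
When $D_j^2K_r$ is expanded, each derivative of $\kappa_\epsilon$ costs a factor $\epsilon^{-1}$ and comes with one of these factors.
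Hence
\begin{equation}\label{eq:LK}
|\Ll K_r|\le C\,L(\xi)^2\,\epsilon^{-d-1}\,\one_{\{w\in E,\ |w-w'|\le2\epsilon\}},
\end{equation}
with $C$ depending on $\psi$ but not on $\epsilon$ or $r$.
On the other hand, the terms of $\Ll K_r$ that contain an $x'$-derivative integrate to zero in $x'$.
By \eqref{eq:mass}, $\int_U\Ll K_r\,dw'=\sigma(\xi)^2\Delta_x\psi_r(w)$.
Therefore
\[
\int_Ue^2_r(w')\,\Ll K_r\,dw'-\sigma(\xi)^2e_r^2(w)\,\Delta_x\psi_r(w)
=\int_U\big(e^2_r(w')-e^2_r(w)\big)\,\Ll K_r\,dw' .
\]
By \eqref{eq:LK}, the right side is bounded by $CL^2\one_E\in L^1(U)$, and it tends to zero at almost every $w$ by Lebesgue's differentiation theorem.
By dominated convergence, the diffusion term of \eqref{eq:double} converges to that of \eqref{eq:max}.
This proves the claim.

\step{Step 3: The zero level.}
Fix a smooth nondecreasing function $\vartheta$ that vanishes on $(-\infty,\frac12]$, equals $1$ on $[\frac32,\infty)$, and satisfies $\int_0^\infty(1-\vartheta)=1$.
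Let $\Psi\in C_c^\infty(U)$ with $0\le\Psi\le1$, and use \eqref{eq:max} with $\psi=\Psi\,\vartheta(\xi/\delta)$.
Then $\psi_r=\Psi_r\,\vartheta(\Pi_r/\delta)$.
Since $\vartheta'\ge0$ and $\partial_\xi\Pi_r>0$, the derivative of the cutoff has the favourable sign:
\[
(\partial_\xi\psi_r)^-\le|\partial_\xi\Psi_r| .
\]
By \eqref{eq:Pi}, the first and second $x$-derivatives of $\vartheta(\Pi_r/\delta)$ are supported in $\{0<\xi\le3\delta\}$ and are bounded uniformly in $\delta$.
So $\psi_r\to\one_{\{\xi>0\}}\Psi_r$ and $\Delta_x\psi_r\to\one_{\{\xi>0\}}\Delta_x\Psi_r$ as $\delta\to0$, pointwise and boundedly.
As $\sigma^2$ is locally integrable, we can pass to the limit in \eqref{eq:max}.
Subtracting the result from \eqref{eq:e}, with $i=2$ and $\rho=\Psi$, gives
\begin{equation}\label{eq:kato}
\int_UH_r\Psi_r\,\Big|_{r=s}^{r=t}
\le\int_s^t\!\!\int_U\sigma^2H_r\,\Delta_x\Psi_r+\int\big(2|\partial_\xi\Psi_r|+c\,\omega\big)\,d\mu
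\end{equation}
for
\begin{equation}\label{eq:H1}
H=e^2-\one_{\{\xi>0\}}e^1e^2=\one_{\{u^2<\xi\le(u^1)^+\}} .
\end{equation}
If $m\in\{1\}\cup(2,\infty)$, we may instead take $\psi=\Psi$ in \eqref{eq:max}.
Then \eqref{eq:kato} also holds for
\begin{equation}\label{eq:H2}
H=e^2-e^1e^2=\one_{\{u^2<\xi\le u^1\}} .
\end{equation}
In both cases $H\ge0$ and $\int_\R\sigma^2H\,d\xi\le|u^1|^m+|u^2|^m$.

\step{Step 4: The boundary.}
Hardy's inequality $\|g/\dq\|_{L^2(Q)}\le C\|\nabla g\|_{L^2(Q)}$ for $g\in H_0^1(Q)$, applied to $g^i$, shows that $\int_s^t\int_{\{\dq\le a\}}|u^i|^{m+1}\le Ca^2$ for all $a>0$.
The layer $\{\dq\le a\}\cap Q$ has volume at most $Ca$.
H\"older's inequality gives
\begin{equation}\label{eq:layer}
\int_s^t\!\!\int_{U\cap\{\dq\le a\}}\sigma^2H_r\le Ca^{1+\theta},\qquad\theta=\frac m{m+1}>0 .
\end{equation}
In particular $\sigma^2H$ is integrable on $U\times(s,t)$.

For small $0<\ell<\lambda$, put
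\[
h(a)=\frac1\lambda\int_0^a\big(\vartheta(b/\ell)-\vartheta(b/\lambda)\big)\,db,\qquad\phi(x)=h(\dq(x)).
\]
The function $h$ vanishes near $0$, equals $1-\ell/\lambda$ on $[\frac32\lambda,\infty)$, and satisfies
\[
0\le h'\le\lambda^{-1}\one_{[0,3\lambda/2]},\qquad h''\le C(\lambda\ell)^{-1}\one_{[0,3\ell/2]} .
\]
Since $\dq$ is smooth in $\bar Q$ near $\partial Q$, we have $\phi\in C_c^\infty(Q)$.
Its transport is $\phi_r=h(b_r)$ with $b_r=\dq(Y_r)$.
By \eqref{eq:Y}, $b_r\ge\frac12\dq(x)$, and on the support of $h'(b_r)$ we have $|\partial_\xi b_r|\le\frac12\dq(x)$.
Therefore
\begin{equation}\label{eq:phi}
\begin{gathered}
\Delta_x\phi_r=h''(b_r)|\nabla_xb_r|^2+h'(b_r)\Delta_xb_r
\le\frac C{\lambda\ell}\one_{\{\dq\le3\ell\}}+\frac C\lambda\one_{\{\dq\le3\lambda\}},\\
|\partial_\xi\phi_r|\le\tfrac32\one_{\{\dq\le3\lambda\}} .
\end{gathered}
\end{equation}
Take $\Psi=\phi(x)\,(1-\vartheta(|\xi|/M))$ in \eqref{eq:kato} and let $M\to\infty$.
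By dominated convergence, \eqref{eq:kato} holds with $\phi$ in place of $\Psi$.
Since $H\ge0$, the bounds \eqref{eq:layer} and \eqref{eq:phi} give
\[
\int_UH_r\phi_r\,\Big|_{r=s}^{r=t}
\le C\Big(\frac{\ell^\theta}\lambda+\lambda^\theta\Big)+\int\big(3\cdot\one_{\{\dq\le3\lambda\}}+c\,\omega\big)\,d\mu .
\]
Let $\ell\to0$ and then $\lambda\to0$.
Then $\phi_r\to1$ boundedly on $U$.
The layers decrease to the empty set, because $Q$ is open, and $\mu$ is finite on $U\times[s,t)$.
We obtain
\begin{equation}\label{eq:short}
\int_UH_t-\int_UH_s\le c\,C_0\,(t-s)^{\alpha/3}\,\mu\big(U\times[s,t)\big).
\end{equation}

\step{Step 5: The conclusion.}
Let $t\in(0,T]\setminus\Nn$.
Sum \eqref{eq:short} over a partition of $[0,t]$ with points outside $\Nn$ and mesh $\pi\le\tau$.
The total error is at most $c\,C_0\pi^{\alpha/3}\mu(U\times[0,T])$.
Letting $\pi\to0$ gives $\int_UH_t\le\int_UH_0$.

If $m\in\{1\}\cup(2,\infty)$, the choice \eqref{eq:H2} turns this into \eqref{eq:comparison}.
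For every $m$, the choice \eqref{eq:H1} gives
\begin{equation}\label{eq:final}
\big\|\big((u^1(t))^+-u^2(t)\big)^+\big\|_{L^1(Q)}\le\big\|\big((u_0^1)^+-u^2_0\big)^+\big\|_{L^1(Q)} .
\end{equation}
The zero function is a solution.
Taking $u^1=0$ in \eqref{eq:final} shows that solutions with nonnegative data stay nonnegative.
Now, if $a\ge0$ or $b\ge0$, then $(a^+-b)^+=(a-b)^+$.
So \eqref{eq:final} is \eqref{eq:comparison} as soon as one of the two data is nonnegative.
Exchanging $u^1$ and $u^2$ and adding the two inequalities gives the contraction in $L^1(Q)$.
\end{proof}

\section{Existence of pathwise kinetic solutions}\label{sec:exist}

As in \cite{FG19,Cli}, we pass to the limit in uniformly parabolic equations with smooth noise.
We obtain compactness from the theorems of Helly and Rellich, so no fractional regularity of the kinetic functions is needed.

Let $\epsilon_k\in(0,1]$, let $z^k$ be smooth paths, and let $u_0^k\in C_c^\infty(Q)$.
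Put
\[
\sigma_k(\xi)=\sqrt m\,\Big(\epsilon_k^2+\frac{\xi^2}{1+\epsilon_k^2\xi^2}\Big)^{\frac{m-1}4},\qquad S_k(\xi)=\int_0^\xi\sigma_k .
\]
The bracket lies between $\frac12\min(\xi^2,1)$ and $1+\xi^2$, and it changes by a factor of at most $4$ between $\xi/2$ and $\xi$.
Hence, for $C=C(m)$,
\begin{equation}\label{eq:sigmak}
\sigma_k\le C(1+\sigma),\qquad|\xi|\,\sigma_k(\xi)\le C|S_k(\xi)| .
\end{equation}
If $\epsilon_k\to0$, then $\sigma_k\to\sigma$ away from $0$ and $S_k\to S$ locally uniformly.
Consider
\begin{equation}\label{eq:reg}
\partial_tu^k=\nabla\cdot\big(\sigma_k(u^k)^2\nabla u^k+A(x,u^k)\dot z^k\big),\qquad
u^k|_{\partial Q}=0,\qquad u^k(0)=u_0^k .
\end{equation}
The coefficient $\sigma_k$ is smooth and lies between two positive constants.
The derivatives of $A$ are bounded and Lipschitz.
The compatibility condition on $\partial Q\times\{0\}$ holds because $\nabla_x\cdot A(x,0)=0$.
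By \cite[Chapter V, Theorem 6.1]{LSU}, problem \eqref{eq:reg} therefore has a classical solution, with $u^k\in C^{2,1}(\bar Q\times[0,T])$ for every $T$.

\begin{proposition}\label{prop:limit}
Suppose that $\epsilon_k\to0$, that $u_0^k\to u_0$ in $L^2(Q)$, and that $d_\alpha(z^k,z)\to0$ on bounded intervals.
Then a subsequence of $(u^k)$ converges, in $L^1(Q\times(0,T))$ for every $T$, to a pathwise kinetic solution of \eqref{eq:pme}.
\end{proposition}

\begin{proof}
Write $g^k=S_k(u^k)$, and let $\chi^k$ be the kinetic function of $u^k$.
Lemma \ref{lem:flow} applies to the maps $\Phi^k_{s,r}$ driven by $z^k$, with constants independent of $k$.

\step{Step 1: The kinetic identity.}
Let $\rho\in C_c^\infty(U)$ or $\rho(x,\xi)=\xi$, and put $\rho^k_r=\rho\circ\Phi^k_{s,r}$.
In both cases $\rho_r^k(x,0)=0$ on $\partial Q$.
With $F=A\dot z^k$, the transport equation for $\rho_r^k$ reads
\[
\partial_r\rho^k_r=\nabla_x\cdot(\rho^k_r\,\partial_\xi F)-\partial_\xi(\rho^k_r\,\nabla_x\cdot F).
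\]
Integrate this over $\xi$ from $0$ to $u^k$, and then over $Q$.
Since $u^k=0$ on $\partial Q$ and $\nabla_x\cdot F(x,0)=0$, we get
\[
\int_U\chi^k_r\,\partial_r\rho^k_r=-\int_Q\rho^k_r(x,u^k)\,\nabla\cdot\big[F(x,u^k)\big].
\]
This cancels the noise term in $\int_Q\rho^k_r(x,u^k)\,\partial_ru^k$.
Integrating the diffusion term by parts, we find
\begin{equation}\label{eq:kink}
\frac d{dr}\int_U\chi_r^k\rho^k_r
=-\int_Q\sigma_k(u^k)\,\nabla g^k\cdot\nabla_x\rho^k_r(x,u^k)-\int_Q|\nabla g^k|^2\,\partial_\xi\rho^k_r(x,u^k).
\end{equation}
If $\rho\in C_c^\infty(U)$, the first term on the right equals $\int_U\sigma_k^2\chi^k_r\Delta_x\rho^k_r$.
To see this, integrate the divergence of $\int_0^{u^k}\sigma_k^2\nabla_x\rho_r^k\,d\xi$ over $Q$.

\step{Step 2: The energy estimate.}
Take $\rho=\xi$, so that $\rho^k_r=\Pi^k_{s,r}$, and let $s\le r\le t\le s+\tau$.
By Lemma \ref{lem:flow}(iii), \eqref{eq:sigmak} and Poincar\'e's inequality, the right side of \eqref{eq:kink} is at most $(C\omega-\frac12)\|\nabla g^k\|_{L^2}^2$.
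Also $\int_U\chi^k_r\Pi^k_{s,r}\ge\frac14\|u^k(r)\|_{L^2}^2$ by \eqref{eq:Pi}.
If $t-s$ is so small that $C\omega\le\frac14$, it follows that
\[
\|u^k(t)\|_{L^2}^2+\int_s^t\|\nabla g^k\|_{L^2}^2\le2\|u^k(s)\|_{L^2}^2 .
\]
Iterating, we obtain a constant $C_T$ independent of $k$ such that
\begin{equation}\label{eq:energy}
\sup_{r\le T}\|u^k(r)\|_{L^2}^2+\int_0^T\|\nabla g^k\|_{L^2}^2\le C_T .
\end{equation}

\step{Step 3: Compactness.}
Take $s=0$ and $\rho\in C_c^\infty(U)$.
By \eqref{eq:sigmak}, \eqref{eq:kink} and \eqref{eq:energy}, the functions $r\mapsto\int_U\chi^k_r\rho^k_r$ are bounded in $BV([0,T])$.
By Helly's theorem and a diagonal argument, along a subsequence they converge at every $r\ge0$, for all $\rho$ in a countable set dense in $L^1(U)$.
Since $\rho_r^k\to\rho_{0,r}$ in $L^1(U)$, the functions $\chi_r^k$ then have a weak-$*$ limit $\chi_r$ in $L^\infty(U)$ for every $r$.

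By \eqref{eq:energy} and Fatou's lemma, $\liminf_k\|\nabla g^k(r)\|_{L^2}<\infty$ for almost every $r$.
Fix such an $r$.
By Rellich's theorem, $g^k(r)$ converges almost everywhere along a further subsequence, which may depend on $r$.
So does $u^k(r)$, because $S_k\to S$ locally uniformly.
Hence $\chi_r$ is the kinetic function of some $u(r)\in L^2(Q)$.

Weak convergence to a kinetic function is strong (cf.\ \cite{Per}).
Indeed,
\[
|\chi^k_r-\chi_r|=(\chi^k_r-\chi_r)(\sgn\xi-2\chi_r),\qquad
\int_{U\cap\{|\xi|>M\}}\big(|\chi_r^k|+|\chi_r|\big)\le\frac{2C_T}M\quad(r\le T).
\]
So $\|u^k(r)-u(r)\|_{L^1(Q)}=\|\chi_r^k-\chi_r\|_{L^1(U)}\to0$, without the further extraction.
This also holds at $r=0$, with $u(0)=u_0$.
By dominated convergence, $u^k\to u$ in $L^1(Q\times(0,T))$.
By \eqref{eq:energy}, $u\in L^\infty([0,T];L^2(Q))$ and $g^k\rightharpoonup S(u)$ in $L^2([0,T];H_0^1(Q))$.

\step{Step 4: The limit equation.}
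By \eqref{eq:energy}, a subsequence of the measures $\delta_0(\xi-u^k)|\nabla g^k|^2$ converges vaguely on $U\times[0,\infty)$ to a measure $\mu$, which is finite on each $U\times[0,T]$.
For $0\le\varphi\in C_c(U\times[0,\infty))$ we have
\[
\sqrt{\varphi(x,u^k,r)}\,\nabla g^k\rightharpoonup\sqrt{\varphi(x,u,r)}\,\nabla S(u)\quad\text{weakly in }L^2 .
\]
Lower semicontinuity of the norm gives $\int\varphi\,dq\le\int\varphi\,d\mu$.
Thus $p:=\mu-q$ is nonnegative.

Let $\Nn$ consist of the positive times that are charged by $\mu$ or at which $u^k(r)\not\to u(r)$ in $L^1(Q)$.
For $s<t$ outside $\Nn$ and $\rho\in C_c^\infty(U)$, integrate \eqref{eq:kink} over $[s,t]$.
By Lemma \ref{lem:flow}, $\rho^k_r\to\rho_{s,r}$ in $C^2$, uniformly in $r$ and with supports in a fixed compact subset of $U$.
By \eqref{eq:sigmak}, $\sigma_k^2$ is dominated by a locally integrable function.
Every term therefore converges, and the limit is \eqref{eq:kinetic}.
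\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:existence}}]
Since $z$ is geometric, there are sequences $\epsilon_k$, $z^k$ and $u_0^k$ as in Proposition \ref{prop:limit}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:continuity}}]
All the arguments above are local in time, so we may work on $[0,T]$.
By Proposition \ref{prop:limit} and uniqueness, for each $j$ there is a solution $v^j$ of a problem \eqref{eq:reg} such that $\|v^j-u_j\|_{L^1(Q\times(0,T))}\le1/j$.
We can choose it with parameter at most $1/j$, with path within $1/j$ of $z_j$ in $d_\alpha$, and with datum within $1/j$ of $u_0$ in $L^2(Q)$.
Every subsequence of $(v^j)$ then satisfies the hypotheses of Proposition \ref{prop:limit} for $z$ and $u_0$.
By uniqueness, $v^j\to u$ in $L^1(Q\times(0,T))$, and hence $u_j\to u$.
\end{proof}

\appendix
\section{Rough path estimates}\label{sec:rough}

We use the following standard facts.
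Let $V\in C_b^{\gamma+2}(\R^N;\R^{N\times n})$ with $\gamma>1/\alpha$, and let $z$ be a geometric $\alpha$-H\"older rough path of norm at most $R$ on $[0,T]$.
Constants depend only on $V$, $\alpha$, $\gamma$, $R$ and $T$.
\begin{itemize}
\item[(R1)] The equation $dW=V(W)\circ dz$ generates a flow of $C^3$ diffeomorphisms.
The derivatives of order $1$, $2$ and $3$ of the flow and of its inverse are bounded by a constant \cite[Proposition 11.11, with $k=3$]{FV}.
\item[(R2)] Every solution satisfies $|W_t-W_s|\le C|t-s|^\alpha$ \cite[Theorem 10.14]{FV}.
\item[(R3)] If $d_\alpha(z^k,z)\to0$, the corresponding solutions converge uniformly with respect to time, the initial time and the initial point \cite[Theorem 10.26]{FV}.
\end{itemize}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:flow}}]
By \eqref{eq:hyp}, these facts apply to $V=(-\partial_\xi A,\nabla_x\cdot A)$.
The regularity in (i) is (R1).
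Since the inverse flows are uniformly Lipschitz, (R2) and (R3) give
\[
\|\Phi_{s,t}-\Phi_{s,t'}\|_{C_b^0}\le C|t-t'|^\alpha,\qquad
\sup_{s\le t\le T}\|\Phi^k_{s,t}-\Phi_{s,t}\|_{C_b^0}\to0 .
\]
Together with (R1) and the interpolation inequality $\|f\|_{C_b^2}\le C\|f\|_{C_b^0}^{1/3}\|f\|_{C_b^3}^{2/3}$, this proves (ii) and the first bound in (iii).
Here $\|f\|_{C_b^j}$ is the largest supremum of the operator norms of $f,Df,\dots,D^jf$.

The field $V$ is divergence free.
Its $x$-component vanishes on $\partial Q\times\R$, and its $\xi$-component vanishes on $\{\xi=0\}$.
For smooth $z$, Liouville's theorem and uniqueness for ordinary differential equations therefore give
\[
\det D\Phi_{s,t}=1,\qquad Y_{s,t}(x,\xi)=x\ \text{ for }x\in\partial Q,\qquad\Pi_{s,t}(x,0)=0\ \text{ for }x\in\R^d .
\]
By (ii), these identities hold for every geometric rough path.
Thus $Y_{s,t}-x$ and $\partial_\xi Y_{s,t}$ vanish on $\partial Q\times\R$, while $\Pi_{s,t}-\xi$, $\nabla_x\Pi_{s,t}$ and $D_x^2\Pi_{s,t}$ vanish on $\{\xi=0\}$.
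The mean value theorem gives \eqref{eq:Y} and \eqref{eq:Pi} on all of $\R^{d+1}$.

Finally, if $t-s\le\tau$, these bounds show that $Y_{s,t}(x,\xi)\in Q$ if and only if $x\in Q$, and that $\Pi_{s,t}$ has the sign of $\xi$.
Longer intervals are handled by composition.
\end{proof}

\end{document}
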